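# Ranks and border ranks in linear spaces of tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be any linear space of three-way tensors, and replace each free parameter of $V$ by an $m\times m\times m$ block of free parameters. We prove that for large $m$ the maximum rank in the resulting space exceeds the maximum border rank by at most a factor logarithmic in the size of $V$, and that the logarithm is necessary. When $V$ is defined by a pattern of zeros, we determine the rank up to an absolute constant, obtaining an analog of the König–Egerváry theorem.

## 1. Introduction

Two questions recur in the study of tensors: what is the rank of a tensor with a given structure, and how far can it be from the border rank? For pencils of matrices both can be attacked with Kronecker's normal form, as explained by Buczyński and Landsberg [BL, §5]. For cubical tensors with no structure, the generic rank is known [Li], and the maximum rank was recently shown to be asymptotic to it [BM]. Much less is known in between, even for tensors that are only required to vanish in prescribed places.

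In this paper we treat arbitrary linear conditions, in the regime where the entries are large blocks. For every linear space of $n\times n\times n$ tensors, maximum rank and maximum border rank then agree up to a factor $O(\log n)$, see Theorem 3.1. This order is optimal. For every pattern of zeros, the rank equals, up to an absolute constant, the cost of covering the pattern by lines and planar sets, where a line costs $1$ and a planar set of $k$ points costs $\sqrt k$, see Theorem 4.1. For example, $k$ independent general $m\times m\times m$ tensors that share one factor have rank of order $\sqrt k\,m^2$, rather than $km^2$. We also show that Kronecker multiplication by a fixed tensor $T$ multiplies the rank of a large general tensor by the square root of the slice rank of $T$, up to a constant, see Theorem 5.1.

The lower bounds hold for all block sizes, including $m=1$. The upper bounds are asymptotic in $m$, with a threshold that we do not estimate. In particular we do not bound the rank of an individual tensor in terms of its own border rank.

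### 1.1. Definitions

Let $A,B,C$ be complex vector spaces of dimensions $\mathbf a,\mathbf b,\mathbf c$. Write $\mathbf R(T)$ and $\underline{\mathbf R}(T)$ for the rank and border rank of $T\in A\otimes B\otimes C$, and $\boxtimes$ for the Kronecker product. Tensor factors are reordered without comment.

For a linear subspace $V\subset A\otimes B\otimes C$, let $r_{\max}(V)$ be the maximum rank of its elements and $r_{\rm gen}(V)$ the rank of a general element. Let $\underline r(V)$ be the maximum border rank, which a general element attains. Thus
$$\underline r(V)\le r_{\rm gen}(V)\le r_{\max}(V).$$

**Definition 1.1.** For $m\ge1$ set
$$V[m]=V\otimes(\mathbb C^m)^{\otimes3}\subset (A\otimes\mathbb C^m)\otimes(B\otimes\mathbb C^m)\otimes(C\otimes\mathbb C^m),\qquad r_\infty(V)=\limsup_{m\to\infty}\frac{r_{\max}(V[m])}{m^2}.$$

If $T_1,\dots,T_k$ is a basis of $V$, then $V[m]$ consists of the tensors $\sum T_j\boxtimes G_j$, with $G_j$ arbitrary $m\times m\times m$ tensors. Block diagonal, block triangular and block Hankel tensors are examples, and blocks may be repeated.

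**Remark 1.2.** The usual comparison of rank with border rank is Bini's interpolation [Bi]. Its cost depends on the order of approximation, for which the general bound is exponential [LL]. Better bounds under commutativity hypotheses appear in [GKO], and examples with ratio approaching $3$ appear in [Zu]. We know of no earlier bound for the ratio in Theorem 3.1 that is better than a power of the dimensions.

Covers of tensors by two-factor objects, related to those of §2, occur in [PRS]. The trade-off behind Proposition 2.4 is modeled on regenerating codes [DGWWR] and coded caching [MN]. The lower bounds use ideas of Kempf and Ness [Ke, Ne], together with the principle, familiar from design matrices [BDWY], of first scaling and then bounding a rank by a Hilbert–Schmidt norm.

### 1.2. Overview

In §2 we translate rank questions into questions about covers, and establish the basic properties of covers. In §3 we compare rank and border rank. In §4 we treat prescribed supports and show that the comparison is sharp. In §5 we give the application to Kronecker products. The two propositions that need Hermitian scaling are proved in §6.

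## 2. General facts about covers of linear spaces

Throughout, $U=(U_1,U_2,U_3)$ denotes a triple of subspaces $U_1\subset B\otimes C$, $U_2\subset A\otimes C$, $U_3\subset A\otimes B$. Similarly $L=(L_A,L_B,L_C)$ denotes a triple of subspaces of $A,B,C$. Let $|U|$ and $|L|$ be the sums of the dimensions, and put
$$(U)=A\otimes U_1+B\otimes U_2+C\otimes U_3,\qquad (L)=L_A\otimes B\otimes C+A\otimes L_B\otimes C+A\otimes B\otimes L_C.$$

**Definition 2.1.** We say $U$ *covers* $V$ if $V\subset(U)$, and let $\kappa(V)$ be the least value of $|U|$ for a cover. Let $\underline\kappa(V)$ be the least $r$ for which there is a sequence $U^\nu$ with $|U^\nu|\le r$, such that each $v\in V$ is a limit of vectors $v^\nu\in(U^\nu)$. Finally set
$$\kappa_\infty(V)=\inf_m \frac{\kappa(V[m])}{m^2}.$$

We have $V[m][m']=V[mm']$ and $\kappa(V[m])\le m^2\kappa(V)$. It follows that $\kappa_\infty$ is monotone under inclusion, and that
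$$\kappa_\infty(V[m])=m^2\kappa_\infty(V),\qquad \kappa_\infty(V+V')\le\kappa_\infty(V)+\kappa_\infty(V').$$

The next statement is a form of Terracini's lemma.

**Proposition 2.2.** *One has $\kappa(V)\le 3r_{\rm gen}(V)$ and $\underline\kappa(V)\le3\underline r(V)$.*

*Proof.* Let $\phi:(A\times B\times C)^r\to A\otimes B\otimes C$ send $(a_i,b_i,c_i)_i$ to $\sum a_i\otimes b_i\otimes c_i$. The image of $d\phi$ at any point is $(U)$, where $U_1=\langle b_i\otimes c_i\rangle$ and $U_2,U_3$ are defined similarly. Here $|U|\le3r$.

If $r=r_{\rm gen}(V)$, some irreducible component $Y$ of $\phi^{-1}(V)$ dominates $V$. By generic smoothness $d\phi(T_yY)=V$ at a general $y\in Y$. This proves the first inequality.

If $r=\underline r(V)$, then $V$ lies in the closure $\Sigma$ of the image of $\phi$. On a dense open subset $\Sigma^0$ of $\Sigma$, the tangent spaces have the form $(U)$ with $|U|\le 3r$. Let $\psi:\tilde\Sigma\to\Sigma$ be a resolution of singularities. A component of $\psi^{-1}(V)$ dominates $V$, so as before $V\subset\operatorname{im}d\psi_y$ for some $y\in\tilde\Sigma$. Choose $y_\nu\to y$ with $\psi(y_\nu)\in\Sigma^0$. Since $\tilde\Sigma$ is smooth, every $v\in V$ is a limit of vectors in $\operatorname{im}d\psi_{y_\nu}\subset T_{\psi(y_\nu)}\Sigma$. ∎

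A cover need not be spanned by rank one matrices, but for large blocks this costs nothing. We use the theorem of Brockett and Dobkin [BD]: *for fixed $k$, multiplication of an $m\times k$ matrix by a $k\times m$ matrix has tensor rank $m^2+o(m^2)$.*

**Proposition 2.3.** *One has $r_\infty(V)\le\kappa_\infty(V)$.*

*Proof.* Let $u=\sum_{p=1}^k b_p\otimes c_p\in B\otimes C$. The space $u\otimes\mathbb C^m\otimes\mathbb C^m$ is spanned by the elements $\sum_p(b_p\otimes e_i)\otimes(c_p\otimes e_j)$, which are the entries of such a matrix product. So it lies in the span of $m^2+o(m^2)$ rank one matrices. In the language of [BL, Def. 1.1], its subspace rank is asymptotic to its dimension.

Applying this to a basis of a cover gives $r_{\max}(V[m])\le(\kappa(V)+o(1))m^2$. For fixed $m_0$, the space $V[m]$ is contained in $V[m_0][\lceil m/m_0\rceil]$. Hence $r_\infty(V)\le\kappa(V[m_0])/m_0^2$. ∎

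Our upper bounds come from the following construction.

**Proposition 2.4.** *If $V\subset A'\otimes B\otimes C$ for a subspace $A'\subset A$, then*
$$\kappa_\infty(V)\le2\sqrt{\dim A'\cdot\dim V}.$$

*Proof.* Put $a'=\dim A'$ and $k=\dim V$. Write a basis of $V$ as
$$v_j=\sum_{p\in P_j}a_p\otimes b_p\otimes c_p,\qquad a_p\in A',$$
with pairwise disjoint index sets $P_j\subset\{1,\dots,N\}$. Here $N$ may be arbitrarily large. Let $P=\bigcup P_j$ and $\Lambda^s=\Lambda^s\mathbb C^N$. Let $\varepsilon_p$ and $\iota_p$ be exterior multiplication by, and contraction with, the $p$-th basis vector. They satisfy $\varepsilon_p\iota_q+\iota_q\varepsilon_p=\delta_{pq}$.

Define subspaces of $(A\otimes\Lambda^s)\otimes B$ and $(A\otimes\Lambda^s)\otimes C$ by
$$U_3=\Big\{\sum_{p\in P}(a_p\otimes\varepsilon_p\eta)\otimes b_p\ :\ \eta\in\Lambda^{s-1}\Big\},$$
$$U_2=\Big\langle\sum_{q\in P_j}(a\otimes\iota_q\zeta)\otimes c_q\ :\ a\in A',\ \zeta\in\Lambda^{s+1},\ 1\le j\le k\Big\rangle.$$
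For $\xi\in\Lambda^s$ the anticommutation relation gives
$$v_j\otimes\xi=\sum_{q\in P_j}\Big[\sum_{p\in P}(a_p\otimes\varepsilon_p\iota_q\xi)\otimes b_p\Big]\otimes c_q+\sum_{p\in P}\Big[\sum_{q\in P_j}(a_p\otimes\iota_q\varepsilon_p\xi)\otimes c_q\Big]\otimes b_p .$$
The brackets lie in $U_3$ and $U_2$ respectively. With $m=\binom Ns$, the triple $(0,\ U_2\otimes\mathbb C^m,\ U_3\otimes\mathbb C^m)$ therefore covers $V[m]$. Thus
$$\kappa_\infty(V)\le\frac{\binom N{s-1}+a'k\binom N{s+1}}{\binom Ns}=\frac{s}{N-s+1}+a'k\,\frac{N-s}{s+1}.$$
Let $N\to\infty$ with $s/(N-s)\to\sqrt{a'k}$. ∎

**Corollary 2.5.** *If $Y\subset(L)+(U)$, then $\kappa_\infty(Y)\le|U|+2\sqrt{3|L|\dim Y}$.*

*Proof.* Splitting each vector of a basis of $Y$ gives $Y\subset(U)+Y_A+Y_B+Y_C$. Here $Y_A\subset L_A\otimes B\otimes C$ has dimension at most $\dim Y$, and likewise for $Y_B$ and $Y_C$. Apply Proposition 2.4 to these three spaces and use Cauchy–Schwarz. ∎

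The next result turns an approximate cover into an exact one, at the price of two error terms that can be traded against each other. It is proved in §6.

**Proposition 2.6.** *Give $A,B,C$ Hermitian inner products. Suppose $\underline\kappa(V)\le r$, and let $\delta>0$. Then there exist*

1. *a triple $L$ with $|L|\le2r/\delta$,*
2. *a subspace $W\subset A\otimes B\otimes C$ with $\dim W\le4\delta r$,*
3. *linear maps $E_1:\mathbb C^{r_1}\to B\otimes C$, $E_2:\mathbb C^{r_2}\to A\otimes C$, $E_3:\mathbb C^{r_3}\to A\otimes B$ of operator norm at most $1$, with $r_1+r_2+r_3\le r$,*

*with the following property. Let $\pi$ be the orthogonal projection with kernel $(L)$, and let*
$$E:(A\otimes\mathbb C^{r_1})\oplus(B\otimes\mathbb C^{r_2})\oplus(C\otimes\mathbb C^{r_3})\to A\otimes B\otimes C$$
*be the sum of the maps $\mathrm{Id}\otimes E_i$. Then each unit vector $v\in V$ satisfies*
$$\pi v=Ex+w\quad\text{for some $x$ and some $w\in W$, with }\ \|x\|^2\le2,\ \ \|w\|\le1.$$
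*In particular $V\subset(L)+(U)+W$, where $U_i=\operatorname{im}E_i$ and $|U|\le r$.*

## 3. Comparison of rank and border rank

**Theorem 3.1.** *Let $V\subset A\otimes B\otimes C$ be a linear subspace of dimension $k\ge1$. For every $m\ge1$,*
$$r_\infty(V)\le45\log_2(2\mathbf ak)\cdot\frac{\underline r(V[m])}{m^2}.$$
*In particular, for all sufficiently large $m$,*
$$\underline r(V[m])\le r_{\max}(V[m])\le46\log_2(2\mathbf ak)\cdot\underline r(V[m]).$$

For $n\times n\times n$ tensors one has $\mathbf ak\le n^4$, so the factor is $O(\log n)$. Example 4.6 shows that this order is attained.

*Proof.* Put $r=\underline\kappa(V[m])$. Contracting with suitable covectors on $A,B,C$ maps $V[m]$ onto $(\mathbb C^m)^{\otimes3}$, and it maps approximate covers to approximate covers. In the latter space $\dim(U)\le m|U|$. Hence $r\ge m^2$.

Set
$$J=\max(1,\lceil\log_2\mathbf ak\rceil),\qquad \delta_j=\frac{2^{j+1}r}{\mathbf am}.$$
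For each $0\le j\le J$ we have an inclusion
$$V[m]\subset(L^j)+(U^j)+W^j,\qquad |L^j|\le 2r/\delta_j,\quad |U^j|\le r,\quad \dim W^j\le4\delta_jr .$$
For $0<j<J$ this is Proposition 2.6. For $j=0$ take $L^0=(A\otimes\mathbb C^m,0,0)$, with $U^0$ and $W^0$ zero. For $j=J$ take $W^J=V[m]$, with $L^J$ and $U^J$ zero. This is allowed because $r\ge m^2$ gives $4\delta_Jr\ge km^3$.

Define
$$Z_j=V[m]\cap\bigcap_{i\le j}\big((L^i)+(U^i)\big).$$
Then $Z_0=V[m]$ and $Z_J=0$. Let $Y_j$ be a complement of $Z_j$ in $Z_{j-1}$. The inclusion at level $j$ gives $\dim Y_j\le4\delta_jr=8\delta_{j-1}r$. On the other hand $Y_j\subset(L^{j-1})+(U^{j-1})$. By Corollary 2.5,
$$\kappa_\infty(Y_j)\le r+2\sqrt{3\cdot\frac{2r}{\delta_{j-1}}\cdot8\delta_{j-1}r}<15r.$$
Since $V[m]=Y_1+\dots+Y_J$, we obtain $m^2\kappa_\infty(V)\le15Jr$. Propositions 2.2 and 2.3 give the first assertion. The second follows because $\underline r(V[m])\ge r/3\ge m^2/3$. ∎

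## 4. Ranks of tensors with prescribed support

By the König–Egerváry theorem, the rank of a general matrix with a given support is the least number of rows and columns covering that support. We now give the analog for tensors.

Let $I_1,I_2,I_3$ be disjoint finite sets indexing bases of $A,B,C$. For $\Phi\subset I_1\times I_2\times I_3$, let $V_\Phi$ be the span of the corresponding basis tensors. A *plane* of $I_1\times I_2\times I_3$ is obtained by fixing one index, and a *line* by fixing two. Define
$$\tau(\Phi)=\min\Big(\ell+\sum_t\sqrt{|S_t|}\Big),$$
where the minimum is over all coverings of $\Phi$ by $\ell$ lines and by sets $S_t$, each contained in a plane.

**Theorem 4.1.** *For every $\Phi$ and every $m\ge1$,*
$$r_{\rm gen}(V_\Phi[m])\ge\frac{\tau(\Phi)\,m^2}{6000}.$$
*For fixed $\Phi$ and $m\to\infty$,*
$$r_{\max}(V_\Phi[m])\le(2+o(1))\,\tau(\Phi)\,m^2.$$

The lower bound rests on the following proposition, proved in §6.

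**Proposition 4.2.** *If $U$ covers $V_\Phi[m]$, then $\tau(\Phi)\le2000\,|U|/m^2$.*

*Proof of Theorem 4.1.* The lower bound follows from Propositions 4.2 and 2.2. The tensors supported on a line are covered by a single matrix, and $\kappa_\infty(V_{S_t})\le2\sqrt{|S_t|}$ by Proposition 2.4. Thus $\kappa_\infty(V_\Phi)\le2\tau(\Phi)$, and Proposition 2.3 gives the upper bound. ∎

To estimate $\tau$ from below, suppose $z:\Phi\to\mathbb R_{\ge0}$ has total mass at most $\gamma$ on each line, and at most $\gamma\sqrt{|S|}$ on each planar set $S$. Then
$$\tau(\Phi)\ge z(\Phi)/\gamma. \tag{4.1}$$
By Cauchy–Schwarz, the condition on a plane holds whenever the sum of $z^2$ over that plane is at most $\gamma^2$.

**Example 4.3.** Let $\Phi=\{(1,s,s):1\le s\le k\}$. Taking $z=1/\sqrt k$ shows $\tau(\Phi)=\sqrt k$. Hence a general $m$-dimensional space of block diagonal matrices, with $k$ blocks of size $m$, has subspace rank of order $\sqrt k\,m^2$ for large $m$. For pencils, by contrast, the contributions of general square blocks add up [BL, §5].

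The next two consequences require no blocks. Strassen's additivity conjecture is false in general [Sh], and additivity for general cubical summands is the subject of [Add]. For general summands of arbitrary formats it holds up to a constant.

**Corollary 4.4.** *Let $(T_1,\dots,T_k)$ be a general tuple of three-way tensors of arbitrary, possibly different, formats. Then*
$$\mathbf R(T_1\oplus\dots\oplus T_k)\ge\frac1{6000}\sum_s\mathbf R(T_s).$$

*Proof.* The support is a union of boxes on disjoint index sets. On a box with sides $a\le b\le c$, in some order, put $z=1/c$. Then (4.1) applies with $\gamma=1$. The box has mass $ab$, which is an upper bound for the rank of the corresponding summand. ∎

**Corollary 4.5.** *Let $\Phi\subset\{1,2,\dots\}^3$ be finite and closed under decreasing coordinates. Let $\Delta$ be the number of its points whose two largest coordinates are equal. Then*
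$$\Delta/72000\le r_{\rm gen}(V_\Phi)\le r_{\max}(V_\Phi)\le3\Delta.$$

*Proof.* Lowering the largest coordinate of a point of $\Phi$ leads to one of these $\Delta$ points. So $3\Delta$ lines cover $\Phi$, which gives the upper bound.

For the lower bound we may assume that at least $\Delta/3$ of the points have the form $(i,j,j)$ with $i\le j$. For each of them put $z(i,j,k)=1/j$ for $j/2<k\le j$. Put $z=0$ elsewhere. Then $z(\Phi)\ge\Delta/6$, and each line has mass at most $1$. On a plane with $j$ or $k$ fixed, $\sum z^2\le1$. On a plane with $i$ fixed, the $t$-th largest value of $z$ is at most $1/\sqrt t$. Thus (4.1) applies with $\gamma=2$. ∎

Finally we show that Theorem 3.1 is sharp.

**Example 4.6.** Let $I_1$ and $I_3$ be copies of the set of binary words of length $k$, and let $I_2$ be the set of binary words of length less than $k$. Put
$$\Phi=\{(x,y,x'):\ x\text{ begins with }y0,\ \ x'\text{ begins with }y1\}.$$
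All three dimensions are at most $2^k$. For every $m\ge1$,
$$\underline r(V_\Phi[m])\le2^{k+1}m^2,\qquad r_{\rm gen}(V_\Phi[m])\ge\frac{k\,2^km^2}{17000}.$$

*Proof.* For a word $x$ of length $k$ set
$$\beta_x(t)=\sum_{s<k}t^s\,x_{s+1}\,b_{x_1\cdots x_s}\in B.$$
If $(x,y,x')\in\Phi$ and $y$ has length $s$, then $\beta_{x'}-\beta_x=t^sb_y+O(t^{s+1})$. Therefore
$$a_x\otimes b_y\otimes c_{x'}=\lim_{t\to0}t^{-s}\big(a_x\otimes\beta_{x'}\otimes c_{x'}-a_x\otimes\beta_x\otimes c_{x'}\big).$$
The tensors on the right are covered by the $2^{k+1}$ rank one matrices $a_x\otimes\beta_x$ and $\beta_{x'}\otimes c_{x'}$. Tensoring these with the $m^2$ matrix units gives the first bound.

For the second, the plane of a word $y$ of length $s$ meets $\Phi$ in an $h\times h$ square, where $h=2^{k-s-1}$. Put $z=1/h$ on this square. Every line has mass at most $1$, the sum of $z^2$ over any plane is at most $2$, and $z(\Phi)=k2^{k-1}$. Apply (4.1) with $\gamma=\sqrt2$, and then Theorem 4.1. ∎

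## 5. Application to Kronecker products

The *slice rank* of a tensor $T$ is the least value of $|L|$ with $T\in(L)$.

**Theorem 5.1.** *Let $T\ne0$ have slice rank $s$. For every $m$ and general $G\in(\mathbb C^m)^{\otimes3}$,*
$$\underline{\mathbf R}(T\boxtimes G)\ge\frac{\sqrt s\,m^2}{96}.$$
*As $m\to\infty$, every $G$ satisfies $\mathbf R(T\boxtimes G)\le(2\sqrt{3s}+o(1))\,m^2$.*

The proof uses a lower bound that is valid for arbitrary linear spaces.

**Proposition 5.2.** *Give $A,B,C$ Hermitian inner products, and let $P$ be the orthogonal projection onto $V$. Suppose the three partial traces of $P$ over one factor have operator norm at most $\theta$, and the three partial traces over two factors have operator norm at most $\theta^2$. Then*
$$\underline\kappa(V)\ge\frac{\dim V}{16\,\theta}.$$

*Proof.* Apply Proposition 2.6 with $r=\underline\kappa(V)$ and $\delta=\theta$. Let $P_W$ be the orthogonal projection onto $W$. For a unit vector $v\in V$, pair the equation $v=(\mathrm{Id}-\pi)v+Ex+w$ with $v$. This gives
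$$1\le\langle v,(\mathrm{Id}-\pi)v\rangle+\sqrt2\,\|E^*v\|+\|P_Wv\|.$$
Using $t\le\frac14+t^2$ twice, we obtain
$$\tfrac12\le\langle v,(\mathrm{Id}-\pi)v\rangle+2\|E^*v\|^2+\|P_Wv\|^2 .$$
Sum over an orthonormal basis of $V$. The operator $\mathrm{Id}-\pi$ is at most the sum of the projections onto the three summands of $(L)$, so the first term contributes at most $\theta^2|L|\le2\theta r$. The second contributes at most $2\theta\sum_i\operatorname{tr}E_iE_i^*\le2\theta r$. The third contributes at most $\dim W\le4\theta r$. Hence $\dim V\le16\theta r$. ∎

*Proof of Theorem 5.1.* The tensors $T\boxtimes G$ form the space $\langle T\rangle[m]$. The upper bound follows from Corollary 2.5 and Proposition 2.3.

For the lower bound we use Derksen's results on the $G$-stable rank [De]. For given Hermitian inner products on $A,B,C$, normalize $T$ to have norm $1$, and let $\sigma$ be the largest operator norm of its three flattenings. Then the supremum of $\sigma^{-2}$ over all inner products is at least $s/3$. So we may arrange $\sigma\le2/\sqrt s$. The partial traces of the projection onto $\langle T\rangle[m]$ have norm at most $m\sigma^2\le m\sigma$ over one factor, and at most $m^2\sigma^2$ over two. Apply Proposition 5.2 with $\theta=2m/\sqrt s$, and then Proposition 2.2. ∎

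## 6. Proofs of Propositions 2.6 and 4.2

### 6.1. Marginals and weights

Give $A,B,C$ Hermitian inner products. All operators on $A\oplus B\oplus C$ below preserve the three summands. Write $P_Y$ for the orthogonal projection onto a subspace $Y$. For $Y\subset A\otimes B$ define the *marginal*
$$M(Y)=\operatorname{tr}_BP_Y\oplus\operatorname{tr}_AP_Y\oplus0,$$
and similarly for the other pairs of factors. For a subspace $Y$ of a single factor put $M(Y)=P_Y$. Set $M(U)=\sum_i M(U_i)$, so that $\operatorname{tr}M(U)=2|U|$.

Consider the orthogonal direct sum and the addition map
$$\mathcal S(U)=(A\otimes U_1)\oplus(B\otimes U_2)\oplus(C\otimes U_3),\qquad \mu:\mathcal S(U)\to A\otimes B\otimes C.$$
Then $\mu\mu^*=\Pi_1+\Pi_2+\Pi_3$, where $\Pi_1$ is the projection onto $A\otimes U_1$, and so on.

**Lemma 6.1.** *The operator $\mu^*\mu$ has at most $2\operatorname{tr}M(U)^2$ eigenvalues less than $1/2$.*

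*Proof.* The diagonal blocks of $\mu^*\mu$ are identities, so
$$\operatorname{tr}(\mu^*\mu-\mathrm{Id})^2=2\sum_{i<j}\operatorname{tr}\Pi_i\Pi_j.$$
Put $X=\operatorname{tr}_CP_{U_2}$ and $X'=\operatorname{tr}_BP_{U_3}$. Then $X+X'$ is the $A$-component of $M(U)$, and
$$\operatorname{tr}\Pi_2\Pi_3=\operatorname{tr}XX'\le\tfrac14\operatorname{tr}(X+X')^2.$$
The other two pairs are treated in the same way, so $\operatorname{tr}(\mu^*\mu-\mathrm{Id})^2\le\frac12\operatorname{tr}M(U)^2$. Each eigenvalue less than $1/2$ contributes more than $1/4$ to the left side. ∎

A *weighting* consists of bases of $A,B,C$ and a real weight $w_x$ for each basis vector $x$. Weights add in tensor products. Let $F^{\ge\omega}$ denote the span of the basis vectors of weight at least $\omega$.

For a subspace $Y$, let $\operatorname{gr}Y$ be the span of the lowest weight components of its elements. It is a graded subspace of the same dimension, and exactly $\dim(Y\cap F^{\ge\omega})$ of its weights are at least $\omega$. The sum of its weights, denoted $\operatorname{wt}Y$, is the least weight of a nonzero Plücker coordinate of $Y$. The Plücker vector of $\operatorname{gr}Y$ is the lowest weight component of that of $Y$. We write $\operatorname{wt}U=\sum_i\operatorname{wt}U_i$.

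A positive definite operator $H$ on $A\oplus B\oplus C$ defines new inner products on the factors and on their tensor products. Let $g_H(Y)$ be the logarithm of the Gram determinant, in the new inner product, of an orthonormal basis of $Y$. Put $g_H(U)=\sum_i g_H(U_i)$. If $h=H^{1/2}$ and $X$ is Hermitian, then
$$\frac{d}{dt}\Big|_{t=0}\,g_{h(\mathrm{Id}+tX)h}(Y)=\operatorname{tr}\big(X\,M(hY)\big), \tag{6.1}$$
where $h$ acts on each tensor factor.

**Lemma 6.2.** *Given finitely many subspaces $Y_l$, there is a constant $c$ with the following property. If $H$ has eigenvalues $e^{-w_x}$, then there is a weighting with weights $w_x$ such that*
$$g_H(Y_l)\ge-\operatorname{wt}Y_l-c\quad\text{for all } l.$$
*If the factors carry fixed orthogonal gradings preserved by $H$, the bases may be taken homogeneous, with each $w_x$ in the degree of its eigenvector.*

*Proof.* In an orthonormal eigenbasis of $H$, the Cauchy–Binet formula gives
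$$e^{g_H(Y_l)}=\sum_S|p_S(Y_l)|^2e^{-w(S)},$$
where the $p_S$ are the Plücker coordinates and $w(S)$ their weights. The coordinates that are nonzero for one choice of orthonormal bases stay bounded away from zero for nearby choices. Cover the compact set of (homogeneous) orthonormal bases by finitely many such neighborhoods. Attach the weights $w_x$ to the center of a neighborhood containing the eigenbasis. ∎

### 6.2. Proof of Proposition 2.6

Take a sequence $U^\nu$ as in Definition 2.1. We may assume that each $r_i=\dim U_i^\nu$ is independent of $\nu$.

*Step 1: a perturbation.* Fix an integer $N>4/\delta$. For each vector $u$ in a basis of $U_3^\nu$, adjoin new orthonormal vectors $a_{u,1},\dots,a_{u,N}$ to $A$ and $b_{u,1},\dots,b_{u,N}$ to $B$. Replace $u$ by
$$u+\epsilon_\nu\sum_l a_{u,l}\otimes b_{u,l}.$$
Do the same for $U_1^\nu$ and $U_2^\nu$. Call the enlarged spaces $A^+,B^+,C^+$. If the $\epsilon_\nu>0$ are small enough, every $v\in V$ is still a limit of vectors $v^\nu\in(U^\nu)$. Fix $\nu$ and write $U=U^\nu$ until Step 4.

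A $d$-dimensional subspace of $U_3$ contains a vector with at least $d$ nonzero coordinates in the chosen basis. As a matrix, this vector has rank at least $Nd$. Hence for all subspaces $A_0\subset A^+$ and $B_0\subset B^+$,
$$\dim\big(U_3\cap(A_0\otimes B^++A^+\otimes B_0)\big)\le(\dim A_0+\dim B_0)/N .$$
Consider a weighting with nonnegative weights. Apply this inequality to the spans of the basis vectors of weight at least $\omega/2$, and integrate over $\omega>0$. Adding the results for $U_1,U_2,U_3$ gives
$$\operatorname{wt}U\le\frac4N\sum_xw_x. \tag{6.2}$$

*Step 2: scaling.* On the set $0<H\le\mathrm{Id}$ consider
$$f(H)=g_H(U)-\delta\log\det H .$$
By Lemma 6.2 and (6.2), $f(H)\ge-(\delta-4/N)\log\det H-3c$. So $f$ attains its minimum at some $H$. Put $h=H^{1/2}$ and $M=M(hU)$.

By (6.1), $\operatorname{tr}((M-\delta)X)\ge0$ whenever $h(\mathrm{Id}+tX)h\le\mathrm{Id}$ for small $t>0$. Every $X\le0$ qualifies, so $M\le\delta\,\mathrm{Id}$. The operator $X=H^{-1}-\mathrm{Id}\ge0$ also qualifies. Thus the two positive semidefinite operators $\delta-M$ and $H^{-1}-\mathrm{Id}$ have product zero. It follows that $M=\delta$ on the image $L^+$ of $\mathrm{Id}-H$. Since $\operatorname{tr}M\le2r$, we obtain
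$$\dim L^+\le2r/\delta,\qquad \operatorname{tr}M^2\le2\delta r .$$

*Step 3: bounded coefficients.* Let $\mu$ be the addition map for $hU$. Let $W^+$ be the image under $\mu$ of the sum of the eigenspaces of $\mu^*\mu$ with eigenvalue less than $1/2$. By Lemma 6.1, $\dim W^+\le4\delta r$. The vector $hv^\nu$ lies in $(hU)$ and has norm at most $\|v^\nu\|$. The singular value decomposition of $\mu$ therefore gives
$$hv^\nu=\mu x+w^+,\qquad \|x\|^2\le2\|v^\nu\|^2,\quad w^+\in W^+,\quad\|w^+\|\le\|v^\nu\|. \tag{6.3}$$

Let $\pi_A$ be the orthogonal projection of $A^+$ onto $A\cap(L^+)^\perp$. Let $L_A$ be the orthogonal complement of this subspace in $A$. Define the analogous objects for $B$ and $C$, and put $\pi=\pi_A\otimes\pi_B\otimes\pi_C$. Then $|L|\le\dim L^+$. Moreover $\pi h=\pi$, because $h$ is self-adjoint and equals the identity on $(L^+)^\perp$.

Let $E_1$ be the restriction of $\pi_B\otimes\pi_C$ to $hU_1$, written in an orthonormal basis. Define $E_2,E_3$ similarly, and let $W=\pi W^+$. Applying $\pi$ to (6.3) gives $\pi v^\nu=Ex+w$, with $w\in W$ and with the same norm bounds.

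*Step 4: the limit.* After passing to a subsequence, the dimensions of $L_A,L_B,L_C,W$ are constant, and these spaces and the maps $E_i$ converge. For each $v$, the vectors $x$ and $w$ are bounded independently of $\nu$, so they have limit points. This proves the proposition. ∎

### 6.3. Proof of Proposition 4.2

Here the cover is exact, and this lets us treat all values of $\delta$ at once. We may assume $\Phi\ne\emptyset$, so that $|U|\ge1$. Rename the three inflated spaces $A,B,C$. They are direct sums of $m$-dimensional blocks $X_i$, indexed by $i\in I=I_1\sqcup I_2\sqcup I_3$. The hypothesis is that $X_i\otimes X_j\otimes X_k\subset(U)$ for all $(i,j,k)\in\Phi$.

*Step 1: an optimal weighting.* Put $\epsilon=1/|I|$ and $t_+=\max(t,0)$. Over all weightings, maximize
$$\Theta=\operatorname{wt}U+\frac1{4m}\sum_i(\operatorname{wt}X_i+\epsilon)_+^2-\frac12\sum_xw_x^2 .$$
The blocks are independent, so
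$$\sum_i\dim(X_i\cap F^{\ge\omega})\le\dim F^{\ge\omega}\quad\text{for all }\omega. \tag{6.4}$$
Together with Cauchy–Schwarz, this gives $\sum_i(\operatorname{wt}X_i)_+^2\le m\|w\|^2$. Hence $\Theta\le-\frac14\|w\|^2+O(\|w\|+1)$. The function $\Theta$ is continuous in $w$. It depends on the bases only through the finitely many possible patterns of nonzero Plücker coordinates. So the maximum is attained.

Fix a maximizer and declare its bases orthonormal. Grade all spaces by weight, and let $D$ be the operator multiplying $x$ by $w_x$. Set
$$\lambda_i=\frac{(\operatorname{wt}X_i+\epsilon)_+}{2m}.$$
If $w'$ is a second weighting on homogeneous bases, then for small $t>0$
$$\operatorname{wt}_{w+tw'}Y=\operatorname{wt}_wY+t\operatorname{wt}_{w'}(\operatorname{gr}Y).$$
Maximality therefore gives
$$\operatorname{wt}_{w'}(\operatorname{gr}U)+\sum_i\lambda_i\operatorname{wt}_{w'}(\operatorname{gr}X_i)\le\sum_xw_xw'_x. \tag{6.5}$$

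*Step 2: scaling.* By (6.5) and Lemma 6.2, the function
$$g_H(\operatorname{gr}U)+\sum_i\lambda_i\,g_H(\operatorname{gr}X_i)-\operatorname{tr}(D\log H)$$
is bounded below on the positive definite operators $H$ commuting with $D$. These operators form a complete Riemannian manifold under the usual invariant metric. Hence the gradient tends to zero along some sequence $H_\nu=h_\nu^2$.

Pass to a subsequence along which $h_\nu\operatorname{gr}U$, $h_\nu\operatorname{gr}X_i$ and $h_\nu\operatorname{gr}\big((U)\big)$ converge. Call the graded limits $\bar U$, $\bar X_i$ and $Z$. By (6.1),
$$M(\bar U)+\sum_i\lambda_iP_{\bar X_i}=D. \tag{6.6}$$
The space $Z$ contains $(\bar U)$, and it contains $\bar X_i\otimes\bar X_j\otimes\bar X_k$ for every $(i,j,k)\in\Phi$.

Write $Y^{\le\omega}$ for the part of a graded space of weight at most $\omega$. The addition map $\mathcal S(U)\to(U)$ is surjective and preserves the filtrations, and the $h_\nu$ preserve graded dimensions. Therefore
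$$\dim Z^{\le\omega}\le\dim\mathcal S(\bar U)^{\le\omega}\quad\text{for all }\omega. \tag{6.7}$$

Equation (6.6) shows that all weights are nonnegative, so every $\lambda_i$ is positive. Its trace reads $\operatorname{tr}D=2|U|+m\sum_i\lambda_i$. By (6.4), $\sum_i\operatorname{wt}X_i\le\operatorname{tr}D$, so $2m\sum_i\lambda_i\le\operatorname{tr}D+1$. Consequently
$$m\sum_i\lambda_i\le3|U|,\qquad\operatorname{tr}D\le5|U|. \tag{6.8}$$

*Step 3: the error space.* Let $\mu$ and $\Pi_1,\Pi_2,\Pi_3$ now refer to $\bar U$. They preserve the gradings. Let $Z'\subset Z$ be the sum of the eigenspaces of $\mu\mu^*$ with eigenvalue at least $1/2$. Let $W$ be its orthogonal complement in $Z$. Then
$$P_Z\le2(\Pi_1+\Pi_2+\Pi_3)+P_W. \tag{6.9}$$
Put
$$Q(\omega)=\sum_{w_x\le\omega}w_x^2.$$
The marginal of $\bar U^{\le\omega}$ is at most $D$ and is supported in weights at most $\omega$. So its square has trace at most $Q(\omega)$. Also $\mathcal S(\bar U)^{\le\omega}=\mathcal S(\bar U^{\le\omega})^{\le\omega}$, since weights are nonnegative. By Lemma 6.1, $\mu^*\mu$ has at most $2Q(\omega)$ eigenvalues less than $1/2$ on this space. Combining this with (6.7) gives
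$$\dim W^{\le\omega}\le2Q(\omega). \tag{6.10}$$

*Step 4: the blocks.* Let $P_i$ be the projection onto $\bar X_i^{\le4\lambda_i}$, and let $d_i$ be its rank. The $m$ weights of $\bar X_i$ are nonnegative and have sum less than $2m\lambda_i$. Hence $d_i\ge m/2$.

On the weight space of weight $\omega>0$, (6.6) gives
$$\sum_iP_i\le\frac4\omega\sum_i\lambda_iP_{\bar X_i}\le4\,\mathrm{Id}.$$
On the weight space of weight zero, (6.6) shows that all $P_i$ vanish. Thus on the whole space
$$\sum_iP_i\le4\,\mathrm{Id}. \tag{6.11}$$

*Step 5: the lines.* Call the line $(\ast,j,k)$ *heavy* if
$$\operatorname{tr}\big(P_{\bar U_1}(P_j\otimes P_k)\big)\ge d_jd_k/12,$$
and define heavy lines in the other two directions similarly. Each heavy line contributes at least $m^2/48$ to the sum of all these traces. By (6.11) that sum is at most $16|U|$. So there are at most $768|U|/m^2$ heavy lines.

*Step 6: the planes.* Let $\Phi'$ be the set of points of $\Phi$ that lie on no heavy line. For $(i,j,k)\in\Phi'$, take the trace of (6.9) against $P_i\otimes P_j\otimes P_k$. The image of this projection lies in $Z$, so
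$$\operatorname{tr}\big(P_W(P_i\otimes P_j\otimes P_k)\big)\ge\tfrac12d_id_jd_k\ge m^3/16 .$$
Let $N(\lambda)$ be the number of points of $\Phi'$ with $\max(\lambda_i,\lambda_j,\lambda_k)\le\lambda$. The projections of these points are supported in weights at most $12\lambda$. By (6.11) their sum is at most $64\,\mathrm{Id}$. Using (6.10), we get
$$N(\lambda)\le2^{11}\,Q(12\lambda)/m^3 .$$

Assign each point of $\Phi'$ to the plane of one of its indices with largest $\lambda_i$. Let $S_i$ be the set assigned to the index $i$. For $s\in\mathbb Z$, let $n_s$ be the number of indices with $2^{s-1}<\lambda_i\le2^s$. Two applications of Cauchy–Schwarz give
$$\sum_i\sqrt{|S_i|}\le\sum_s\sqrt{n_sN(2^s)}\le\Big(\sum_s2^sn_s\Big)^{1/2}\Big(\sum_s2^{-s}N(2^s)\Big)^{1/2}.$$
By (6.8) we have $\sum_s2^sn_s\le6|U|/m$, and
$$\sum_s2^{-s}Q(12\cdot2^s)=\sum_{w_x>0}w_x^2\sum_{2^s\ge w_x/12}2^{-s}\le24\operatorname{tr}D\le120|U|.$$
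Therefore
$$\sum_i\sqrt{|S_i|}\le\sqrt{6\cdot2^{11}\cdot120}\ \frac{|U|}{m^2}<1215\,\frac{|U|}{m^2}.$$
The heavy lines and the sets $S_i$ cover $\Phi$, at total cost less than $2000|U|/m^2$. ∎
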